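# An integrable self-adaptive moving mesh method of arbitrary order for finite-energy solutions of the Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct fully discrete self-adaptive moving mesh schemes of arbitrary order for the periodic Camassa–Holm equation. Each has a Lax pair, conserves momentum and energy, and keeps its mesh ordered for all time. The admissible time step does not depend on the mesh. With $N$ cells, vectors of dimension at most $2n$ in each cell, and time step $\tau$, the error at the mesh points is at most $(C/(nN))^{2n}+C_p\tau^p$, where $n$ and the even integer $p$ are arbitrary. This holds for every $H^1$ initial datum and through wave breaking. For profiles of finite total curvature, including peakons and cuspons, the spatial order is $4n$. The scheme of Feng, Maruno and Ohta reduces to the scalar member of the family. We show that it is an exact multipeakon flow up to a Galilean shift, and that it converges with order two for smooth data of positive momentum.

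**Keywords:** Camassa–Holm equation; integrable discretization; self-adaptive moving mesh; peakons and cuspons; error estimates

## 1. Introduction

The Camassa–Holm (CH) equation
$$w_t+2\kappa w_X-w_{tXX}+3ww_X=2w_Xw_{XX}+ww_{XXX}\tag{1}$$
is an integrable model of shallow water waves [1, 2]. Besides smooth solitons it has peakons and cuspons, and smooth waves can break in finite time. Every $H^1$ datum nevertheless generates a global conservative solution [3–5].

These singularities divide the numerical literature in two. Galerkin methods have error estimates of high order while the solution is smooth [6, 7]. Beyond wave breaking, convergence to dissipative solutions is known for finite differences [8], and convergence to conservative solutions for multipeakon and Lagrangian schemes [9–11]. We know of no high-order estimate for general $H^1$ data.

Ohta, Maruno and Feng found an integrable semi-discretization of (1) [12], which they developed into a self-adaptive moving mesh method in [13]. They checked its consistency and obtained good results with few points. They also reported that the classical Runge–Kutta method fails on cuspons, for a reason left open. Recently Tanaka, Maruno and Ohta [14] discretized time as well, retaining the $N$-soliton solutions. Their system is related to (1) through continuum limits, and its formulation in physical variables requires nonzero mesh intervals.

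In this paper we construct integrable full discretizations of every order and prove that they attain that order at the mesh points for all periodic $H^1$ data (Theorem 7 and Corollary 8). Mesh intervals may collapse without making the schemes singular. On a fixed mesh, the spatial error decays faster than exponentially as the order increases.

Several ingredients come from earlier work. Our cubic form of (1) is a version of the relation between CH-type equations and the first negative AKNS flow [15]. Matching Taylor coefficients of cell transfer functions, to gain accuracy at cell boundaries, is an idea from linear problems [16, 17]. Our transfer matrices have the form of Livšic characteristic functions [18]. Truncated Lax operators have been used numerically for the Benjamin–Ono equation; see [19] and its references. Darboux and $LR$ steps are classical integrable time discretizations [20], applied to CH peakons in [21]. We raise the temporal order by composition [22, 23].

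Section 2 presents the scheme and its Lax pair. Section 3 gives the initial values and the time step. Section 4 proves the error estimates and treats the scheme of [13]. Section 5 contains concluding remarks.

## 2. A self-adaptive moving mesh method of arbitrary order

### 2.1. A cubic form of the CH equation

Let $\kappa\in\mathbb R$, and let $w_0\in H^1$ have period $L$. Put
$$u_0=w_0+\kappa,\qquad E_0=\int_0^L(u_0^2+u_0'^2)\,dX .$$
The function $u(X,t)=w(X-\kappa t,t)+\kappa$ solves (1) with $\kappa=0$. The conservative solution is defined [4, 5] by $u(q(\xi,t),t)=U(\xi,t)$, where
$$q_t=U,\qquad U_t=-Q,\qquad h_t=(U^3-2PU)_\xi\tag{2}$$
and, with $\mu=U^2q_\xi+h$,
$$P-Q=\frac12\int_{-\infty}^{\xi}e^{q(\zeta)-q(\xi)}\mu(\zeta)\,d\zeta,\qquad P+Q=\frac12\int_{\xi}^{\infty}e^{q(\xi)-q(\zeta)}\mu(\zeta)\,d\zeta .$$
Initially $(q,U,h)=(\xi,u_0,u_0^2+u_0'^2)$.

System (2) is locally Lipschitz in $W^{1,1}\times W^{1,1}\times L^1$, so its solution is unique; see [5, Section 2], written for $L=1$. The label used there differs from ours by an absolutely continuous change of variable, under which (2) is invariant. The characteristics of (1) are $X(\xi,t)=q(\xi,t)-\kappa t$.

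Consider functions with $f(\xi+L)=e^{-L/2}f(\xi)$ and $g(\xi+L)=e^{L/2}g(\xi)$ that satisfy
$$f_t=\tfrac12yg,\qquad g_t=-\tfrac12zf,\qquad y=\int_\xi^\infty f^2,\qquad z=\int_{-\infty}^\xi g^2,\tag{3}$$
$$f(\xi,0)=e^{-\xi/2},\qquad g(\xi,0)=e^{\xi/2}(u_0'-u_0).\tag{4}$$

**Lemma 1.** *Problem (3)–(4) has a unique global solution in $L^2(0,L)^2$. The integrals $F=\int_0^Lf^2$ and $G=\int_0^Lg^2$ satisfy $F+1/F+G\le Ce^{Ct}$ for $t\ge0$, with $C=C(L,E_0)$. The functions*
$$q=-\log y,\qquad U=q_t,\qquad h=yg^2+2UU_\xi$$
*solve (2) with the stated initial values.*

*Proof.* The right side of (3) is a bounded cubic map, so there is a unique local solution. On $[0,L]$,
$$\frac{F}{e^L-1}\le y\le\frac{F}{1-e^{-L}},\qquad 0\le z\le\frac{G}{1-e^{-L}}.\tag{5}$$
Hence $|\dot F|\le C\sqrt{FG}\,F$ and $|\dot G|\le C\sqrt{FG}\,G$, and $y$ stays positive. From $yU=-y_t$ we obtain
$$(yU)_\xi=yfg,\qquad U_\xi=fg+Uq_\xi,\qquad (yg^2)_t=-(yzU)_\xi .$$
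Thus $\int_0^Lyg^2=E_0$ is conserved. By (5), $FG$ is bounded, which gives global existence and the stated growth. The initial values follow from (4).

Since $\mu/y=g^2+(U^2/y)_\xi$, we have $P-Q=\frac12(yz+U^2)$. The equation $U_t=-Q$ therefore reads
$$yU_t=\tfrac14y(yz+U^2)-\tfrac14\int_\xi^\infty y\mu .$$
Both sides vanish at $+\infty$. Using $yU_t=(yU)_t+yU^2$, one finds that both have the $\xi$-derivative
$$\tfrac12y^2g^2-\tfrac12yzf^2+yUfg+U^2f^2 .$$
Finally, $h_t=(-yzU-2UQ)_\xi=(U^3-2PU)_\xi$. ∎

### 2.2. The scheme and its Lax pair

To each cell $k=0,\dots,N-1$ we attach a Euclidean space $\mathcal H_k$, vectors $f_k,g_k\in\mathcal H_k$, and a symmetric operator $S_k$ on $\mathcal H_k$. We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, and $f\odot g=\frac12(fg^\top+gf^\top)$. For a state $Y=(f_k,g_k,S_k)_{0\le k<N}$, put
$$F=\sum|f_k|^2,\qquad G=\sum|g_k|^2,\qquad \|Y\|^2=F+G+\sum|S_k|^2 .$$
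Sums without limits run over $0\le k<N$. Extend the state by
$$f_{k+N}=e^{-L/2}f_k,\qquad g_{k+N}=e^{L/2}g_k,\qquad S_{k+N}=S_k,$$
and set
$$y_k=\sum_{i\ge k}|f_i|^2,\qquad z_k=\sum_{i<k}|g_i|^2 .$$
By summing geometric series, both reduce to sums over one period. They satisfy (5) for $0\le k\le N$.

The semi-discrete scheme is the cubic system
$$\begin{aligned}
\dot f_k&=\tfrac14S_kf_k+\tfrac14(y_k+y_{k+1})g_k,\\
\dot g_k&=-\tfrac14S_kg_k-\tfrac14(z_k+z_{k+1})f_k,\\
\dot S_k&=\tfrac18\big(|g_k|^2f_kf_k^\top-|f_k|^2g_kg_k^\top\big).
\end{aligned}\tag{6}$$
When $F>0$, the mesh points and the numerical solution are
$$X_k=-\log y_k-\kappa t,\qquad w_k=-\kappa-\frac1{2y_k}\sum_{i\ge k}\big[f_i^\top S_if_i+(y_i+y_{i+1})f_i^\top g_i\big].\tag{7}$$
By (6), $\dot X_k=w_k$, so the solution drives the mesh. By construction, $X_k\le X_{k+1}$ and $X_{k+N}=X_k+L$.

For the Lax pair, let $\sigma=\operatorname{diag}(1,-1)$ and
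$$K_k=S_k+\tfrac12(f_kg_k^\top-g_kf_k^\top),\qquad \Theta_k=\begin{pmatrix}f_k^\top\\ g_k^\top\end{pmatrix},\qquad Z_k=(-g_k,\ f_k).$$
We call the $2\times2$ matrices $M_{k,j}=\Theta_kK_k^jZ_k$ the *moments* of cell $k$. For small $\lambda\neq0$ define
$$T_k=1+\lambda\Theta_k(1-\lambda K_k)^{-1}Z_k=1+\sum_{j\ge0}\lambda^{j+1}M_{k,j},$$
$$V_k=\frac{\sigma}{4\lambda}+W_k,\qquad W_k=\frac12\begin{pmatrix}0&y_k\\-z_k&0\end{pmatrix},\qquad \mathcal M=e^{L\sigma/2}T_{N-1}\cdots T_0 .$$

**Theorem 2.** *System (6) has the Lax representation $\dot T_k=V_{k+1}T_k-T_kV_k$. In particular,*
$$\dot M_{k,j}=\tfrac14[\sigma,M_{k,j+1}]+W_{k+1}M_{k,j}-M_{k,j}W_k,\qquad j\ge0 .\tag{8}$$
*It conserves $\operatorname{tr}\mathcal M(\lambda)$ and*
$$I=-\sum f_k^\top g_k,\qquad E=\sum\big[\tfrac12(y_k+y_{k+1})|g_k|^2+g_k^\top S_kf_k\big],\qquad \nu=\sum\operatorname{tr}K_k^2 .$$
*Every state satisfies*
$$FG\le(e^L-1)\big(E+\tfrac12\nu\big),\qquad \sum|S_k|^2\le\nu+\tfrac12FG .\tag{9}$$
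*Every solution with $F(0)>0$ is global, and $\|Y\|+1/F\le Ce^{Ct}$ for $t\ge0$. Here $C$ depends only on $L$ and a bound for $\|Y(0)\|+1/F(0)$.*

*Proof.* Drop the cell index and put $\Lambda=\frac14f\odot g$. Since $y_k-y_{k+1}=|f|^2$ and $z_{k+1}-z_k=|g|^2$, system (6) gives
$$\begin{aligned}
\dot f&=(\tfrac14K-\Lambda)f+\tfrac12y_kg=(\tfrac14K+\Lambda)^\top f+\tfrac12y_{k+1}g,\\
\dot g&=-(\tfrac14K+\Lambda)g-\tfrac12z_kf=-(\tfrac14K-\Lambda)^\top g-\tfrac12z_{k+1}f,\\
\dot K&=[K,\Lambda].
\end{aligned}\tag{10}$$
The symmetric part of the last line is the equation for $S$. Its skew part follows from the equations for $f$ and $g$. The first two lines say that
$$\dot\Theta=\tfrac14\sigma\Theta K+W_{k+1}\Theta+\Theta\Lambda,\qquad \dot Z=-\tfrac14KZ\sigma-ZW_k-\Lambda Z .$$
When we differentiate $\Theta K^jZ$, the terms containing $\Lambda$ cancel, whatever $\Lambda$ is. This gives (8). The remaining coefficient of the Lax equation is $\frac14[\sigma,M_{k,0}]+W_{k+1}-W_k=0$. It holds because
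$$M_{k,0}=\begin{pmatrix}-f^\top g&|f|^2\\-|g|^2&f^\top g\end{pmatrix}.\tag{11}$$

The equation for $K$ conserves $\nu$. Since $V_N=e^{-L\sigma/2}V_0e^{L\sigma/2}$, we have $\dot{\mathcal M}=[V_0,\mathcal M]$, so $\operatorname{tr}\mathcal M$ is conserved. To expand it, put $\Delta=|f|^2|g|^2-(f^\top g)^2$. The diagonal entries of $M_{k,1}$ are $\mp g^\top Sf-\frac12\Delta$. Also,
$$(y_k+y_{k+1})\sinh\tfrac L2=e^{L/2}\sum_{k<i<N}|f_i|^2+|f_k|^2\cosh\tfrac L2+e^{-L/2}\sum_{0\le i<k}|f_i|^2 .$$
Multiplying out $\mathcal M$ now gives
$$\operatorname{tr}\mathcal M=2\cosh\tfrac L2+2\lambda I\sinh\tfrac L2+\lambda^2\big(I^2\cosh\tfrac L2-2E\sinh\tfrac L2\big)+O(\lambda^3).\tag{12}$$
Hence $I$ and $E$ are conserved.

Next, $\operatorname{tr}K^2=|S|^2-\frac12\Delta$. This proves the second inequality in (9), and it gives
$$|g^\top Sf|\le\tfrac12|S|^2+\tfrac12|f\odot g|^2=\tfrac12\operatorname{tr}K^2+\tfrac12|f|^2|g|^2 .$$
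Therefore $E+\frac12\nu\ge\sum y_{k+1}|g_k|^2\ge FG/(e^L-1)$.

Thus $FG$ and $\sum|S_k|^2$ remain bounded. By (5) and (6), $|\dot F|\le CF$ and $|\dot G|\le CG$, which proves the last assertion. ∎

### 2.3. Relation to the exact solution

Fix an initial mesh $0=\xi_0<\dots<\xi_N=L$, with cells $J_k=(\xi_k,\xi_{k+1})$. Restrict the solution $f,g$ of (3) to $J_k$. On $L^2(J_k)$ define
$$(\mathcal Av)(\xi)=f(\xi)\int_{\xi_k}^\xi gv,\qquad (\mathcal Bv)(\xi)=g(\xi)\int_{\xi_k}^\xi fv,\qquad K_k^{\rm ex}=\mathcal A-\mathcal B .$$
The skew part of $K_k^{\rm ex}$ is $\frac12(fg^\top-gf^\top)$. Let $S_k^{\rm ex}$ be its symmetric part. We obtain a state $Y^{\rm ex}(t)$ with $\mathcal H_k=L^2(J_k)$, whose mesh points are the exact characteristics $X(\xi_k,t)$. Moreover,
$$|K_k^{\rm ex}|^2=\frac12\iint_{J_k^2}\big(f(\xi)g(\zeta)-g(\xi)f(\zeta)\big)^2\,d\xi\,d\zeta=\int_{J_k}f^2\int_{J_k}g^2-\Big(\int_{J_k}fg\Big)^2 .\tag{13}$$
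In particular $\|Y^{\rm ex}\|^2\le F+G+FG$.

**Lemma 3.** *The moments of $Y^{\rm ex}$ satisfy (8).*

*Proof.* It suffices to verify (10) with $\Lambda=\frac14(\mathcal A+\mathcal B)$. Then $\frac14K-\Lambda=-\frac12\mathcal B$ and $\frac14K+\Lambda=\frac12\mathcal A$, so the first two lines of (10) are exactly (3). For $\zeta<\xi$, the kernel of $\dot K$ is
$$\tfrac12f(\xi)f(\zeta)\int_\zeta^\xi g^2-\tfrac12g(\xi)g(\zeta)\int_\zeta^\xi f^2 .$$
This is the kernel of $\frac12[\mathcal A,\mathcal B]=[K,\Lambda]$. ∎

The exact and numerical solutions thus obey the same moment equations. All spatial error comes from their initial moments.

## 3. Implementation of the method

### 3.1. Initial values

Choose $n\ge1$. With $f,g$ from (4), restricted to $J_k$, let
$$\mathcal H_k=\operatorname{span}\{(S_k^{\rm ex})^if,\ (S_k^{\rm ex})^ig:\ 0\le i<n\}.$$
Let $\Pi_k$ be the orthogonal projection onto this space, whose dimension is at most $2n$. We start from
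$$f_k(0)=f,\qquad g_k(0)=g,\qquad S_k(0)=\Pi_kS_k^{\rm ex}\big|_{\mathcal H_k}.\tag{14}$$
This amounts to $n$ block Lanczos steps in each cell and involves only iterated integrals of the datum. We measure the mesh by
$$\eta=\max_k|K_k^{\rm ex}(0)|,$$
which is given explicitly by (13).

**Lemma 4.** *At $t=0$ we have $M_{k,j}=M_{k,j}^{\rm ex}$ for $0\le j<2n$, and $|K_k|\le\eta$. The quantity $\|Y(0)\|+1/F(0)$ is bounded in terms of $L$ and $E_0$. Furthermore, $I=\int_0^Lu_0$ and $E=E_0$.*

*Proof.* Write $K,S,\Theta,Z$ for the exact operators. Then $K_k(0)=\Pi K\Pi$. The ranges of $K-S$ and $K^\top-S$ lie in $\operatorname{span}\{f,g\}$. Hence, for $i<n$, the columns of $K^iZ$ and $(K^\top)^i\Theta^\top$ lie in $\mathcal H_k$, and
$$(\Pi K\Pi)^iZ=K^iZ,\qquad \Theta(\Pi K\Pi)^i=\Theta K^i .$$
Multiplying these identities, with or without one more factor between them, matches all moments with $j\le2n-1$.

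Compression does not increase norms. Together with $F(0)=1-e^{-L}$ and $G(0)\le e^LE_0$, this gives the bounds. The value of $I$ follows from (4). Finally,
$$Sf=\Big(\int_{\xi_k}^\xi fg-\tfrac12\int_{J_k}fg\Big)f+\Big(y-\tfrac12(y_k+y_{k+1})\Big)g .$$
The first term is orthogonal to $g$, so $E=\int_0^Lyg^2=E_0$. ∎

### 3.2. An integrable time step

Let $\theta=\tau/2$. In this subsection a prime denotes the new time level. Define $Y'=\Phi_\tau(Y)$ by
$$\begin{aligned}
\hat g_k&=g_k-\theta z'_{k+1}f_k,& \Sigma_k&=S_k-f_k\odot\hat g_k,\\
\hat f_k&=(1+\theta\Sigma_k)^{1/2}f_k,& g_k'&=(1+\theta\Sigma_k)^{-1/2}\hat g_k,\\
f_k'&=\hat f_k+\theta y_kg_k',& S_k'&=\Sigma_k+\hat f_k\odot g_k'.
\end{aligned}\tag{15}$$
The only implicit unknowns are the $N$ scalars $z_k'=\sum_{i<k}|g_i'|^2$. We take the solution branch continued from $\tau=0$. The inverse map is computed from the same formulas, with the $y_k$ as implicit unknowns.

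**Theorem 5.** *(a) The step satisfies $T_k'D_k=D_{k+1}T_k$, where*
$$D_k=\begin{pmatrix}1&\theta y_k\\0&1\end{pmatrix}\begin{pmatrix}1+\theta/\lambda&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\theta z_k'&1\end{pmatrix}.$$
*It conserves $\operatorname{tr}\mathcal M$, $I$, $E$ and $\nu$.*

*(b) For $\|Y\|\le B$ and $|\tau|\le\tau_1(L,B)$, the maps $\Phi_\tau$ and $\Phi_\tau^{-1}$ are defined and analytic in $(\tau,Y)$. Their derivatives of each order are bounded independently of $N$ and of the dimensions of the $\mathcal H_k$.*

*(c) We have $\Phi_0=\mathrm{id}$. The flow of $\partial_\tau\Phi_\tau|_{\tau=0}$ agrees with that of (6) up to rotations of the spaces $\mathcal H_k$. These rotations do not affect (7).*

*Proof.* (a) Drop $k$ and put $\Gamma=1+\theta\Sigma$. By (15),
$$K=\Sigma+f\hat g^\top,\qquad K'=\Sigma+\hat fg'^\top=\Gamma^{1/2}K\Gamma^{-1/2}.\tag{16}$$
Hence $\nu$ is conserved. Let $\mathcal R=\lambda(1-\lambda K)^{-1}$ and $v=\Gamma^{-1}\hat g$. Then
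$$\hat g^\top v=z'_{k+1}-z'_k,\qquad (1+\theta K)v=g-\theta z_k'f,\qquad (1+\theta K)\mathcal R=(1+\theta/\lambda)\mathcal R-\theta .$$

We compute $D_{k+1}T_kD_k^{-1}$ one factor at a time. The lower triangular factors turn $T_k$ into
$$\begin{pmatrix}1&0\\-\theta\hat g^\top v&1\end{pmatrix}+\begin{pmatrix}f^\top\\\hat g^\top\end{pmatrix}\mathcal R\,\big(-(1+\theta K)v,\ f\big).$$
Its lower left entry is $-(1+\theta/\lambda)\hat g^\top\mathcal Rv$. Conjugation by the diagonal factor therefore gives
$$\begin{pmatrix}1&\theta|f|^2\\0&1\end{pmatrix}+\begin{pmatrix}f^\top(1+\theta K)\\\hat g^\top\end{pmatrix}\mathcal R\,(-v,\ f).$$
By (16), the second term equals
$$\begin{pmatrix}(\hat f+\theta|f|^2g')^\top\\ g'^\top\end{pmatrix}\mathcal R'\,(-g',\ \hat f).$$
Since $y_{k+1}+|f|^2=y_k$, the upper triangular factors produce $T_k'$.

As $D_N=e^{-L\sigma/2}D_0e^{L\sigma/2}$, it follows that $\mathcal M'=D_0\mathcal MD_0^{-1}$. Now apply (12).

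(b) Complexify (15), interpreting squared lengths in $y_k$ and $z_k'$ bilinearly. Take $\|Y\|<B+1$, and regard $b=(\theta z_k')_{k=1}^N$ as an independent variable with $\|b\|_\infty\le1$. Then $\sum|\hat g_k|^2$ and $\sum|\Sigma_k|^2$ are bounded in terms of $B$. For small $|\theta|$, the binomial series define $\Gamma_k^{\pm1/2}$, with operator norm at most $2$.

The implicit equation thus has the form $b=\theta\mathcal Z(\theta,Y,b)$, where $\mathcal Z$ is holomorphic and $\|\mathcal Z\|_\infty\le C_1(L,B)$. By Cauchy's estimate, $\mathcal Z$ has Lipschitz constant at most $2C_1$ on the ball $\|b\|_\infty\le\frac12$. For $|\theta|\le1/(4C_1)$, the map $\theta\mathcal Z$ is a contraction of that ball.

Its fixed point, and hence $\Phi_\tau(Y)$, is holomorphic and uniformly bounded. Cauchy's estimates bound all derivatives on smaller sets. The same argument applies to the inverse, with $b=(\theta y_k)$.

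(c) Differentiating (15) and (16) at $\tau=0$ gives (10) with $\Lambda=\frac14fg^\top$. Compared with (6), this adds $\Omega f$, $\Omega g$ and $[\Omega,S]$, where $\Omega=\frac18(gf^\top-fg^\top)$ is skew. ∎

For even $p$, define steps of higher order by
$$\Psi^{[2]}_\tau=\Phi_{-\tau/2}^{-1}\circ\Phi_{\tau/2},\qquad \Psi^{[p+2]}_\tau=\Psi^{[p]}_{\gamma\tau}\circ\Psi^{[p]}_{(1-2\gamma)\tau}\circ\Psi^{[p]}_{\gamma\tau},\qquad \gamma=\frac1{2-2^{1/(p+1)}}.\tag{17}$$
For any smooth consistent one-step map $\Phi_\tau$, this construction gives a symmetric method $\Psi^{[p]}_\tau$ that agrees with the exact flow through order $\tau^p$; see [22] and [23, Sections II.3–II.4].

The fully discrete method is
$$Y^{l+1}=\Psi_\tau^{[p]}(Y^l),$$
started from (14). The values $X_k^l,w_k^l$ are obtained from (7) at $t_l=l\tau$. The discrete Lax matrix is a product of matrices $D_k^{\pm1}$.

## 4. Error estimates

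### 4.1. General finite-energy data

**Lemma 6.** *Let $Y,\tilde Y$ have the same $L$ and $N$, and let their moments satisfy (8). Suppose both satisfy $\|Y\|+1/F\le B$ on $[0,t_*]$. Put*
$$e_j=\sum|M_{k,j}-\tilde M_{k,j}|,\qquad \mathcal E_R=\sum_{j\ge0}R^{-j}e_j .$$
*There are $R_0(B)\ge1$ and $C(L,B,t_*)$ such that, for $R\ge R_0$ and $0\le t\le t_*$,*
$$\max_k\big(|X_k-\tilde X_k|+|\dot X_k-\dot{\tilde X}_k|\big)\le CRe^{Rt_*/2}\mathcal E_R(0).$$

*Proof.* Both states satisfy $|K_k|\le\rho:=B+B^2$, and hence $\sum|M_{k,j}|\le B^2\rho^j$. Take $R_0=\max(1,2\rho)$, so that the series for $\mathcal E_R$ converges uniformly.

By (11), $|W_k-\tilde W_k|\le Ce_0$ for $0\le k\le N$. Subtracting the two copies of (8) gives
$$\sum|\dot M_{k,j}-\dot{\tilde M}_{k,j}|\le\tfrac12e_{j+1}+Ce_j+C\rho^je_0 .\tag{18}$$
Integrate in time, multiply by $R^{-j}$ and sum over $j$:
$$\mathcal E_R(t)\le\mathcal E_R(0)+\big(\tfrac12R+C\big)\int_0^t\mathcal E_R .$$
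Gronwall's inequality yields $\mathcal E_R(t)\le e^{(R/2+C)t}\mathcal E_R(0)$.

Finally, $|y_k-\tilde y_k|\le Ce_0$. By (18) with $j=0$, also $|\dot y_k-\dot{\tilde y}_k|\le C(e_0+e_1)\le CR\mathcal E_R$. The numbers $y_k,\tilde y_k$ are bounded below by (5), and their time derivatives are bounded. The claim follows. ∎

**Theorem 7.** *Let $w_0\in H^1$ be $L$-periodic, and let $w$ be the conservative solution of (1). Take any initial mesh, any $n\ge1$ and any even $p\ge2$. There is $\tau_0=\tau_0(L,E_0,p)>0$ with the following properties.*

*For $0<\tau\le\tau_0$, the fully discrete solution exists for all $l\ge0$. It satisfies $X_k^l\le X_{k+1}^l$ and conserves $\operatorname{tr}\mathcal M$, $I=\int_0^Lu_0$ and $E=E_0$. For every $t_*>0$ and $t_l\le t_*$,*
$$\max_k\Big(|X_k^l-X(\xi_k,t_l)|+|w_k^l-w(X(\xi_k,t_l),t_l)|\Big)\le\Big(\frac{C\eta}{n}\Big)^{2n}+C_p\tau^p .\tag{19}$$
*The constant $C$ depends only on $L,E_0,t_*$, and $C_p$ depends in addition on $p$. For the semi-discrete scheme, (19) holds without its last term.*

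*Proof.* **Spatial error.** By Lemma 1, Theorem 2 and Lemmas 3 and 4, we may apply Lemma 6 to $Y$ and $Y^{\rm ex}$, with $B=B(L,E_0,t_*)$. Initially $e_j=0$ for $j<2n$, and $e_j\le2B^2\eta^j$ for all $j$. Since $\eta\le R_0/2$,
$$\mathcal E_R(0)\le4B^2(\eta/R)^{2n}.$$
Choose $R=nR_0$. The error is then at most
$$Cn\,e^{nR_0t_*/2}\Big(\frac{\eta}{nR_0}\Big)^{2n},$$
which is bounded by $(C\eta/n)^{2n}$ after enlarging $C$.

**Existence for all time.** The step (15) commutes with the scaling $(f_k,g_k)\mapsto(\alpha f_k,g_k/\alpha)$, which preserves $E$ and $\nu$. Before each substep, rescale so that $F=1$. By (9) and Theorem 5(a), the rescaled state lies in a ball determined by $L$ and $E_0$.

Theorem 5(b) therefore applies to every substep, with one common bound on $\tau$. Each substep multiplies $F$ by $1+O(\tau)$, so $F$ stays positive for $\tau\le\tau_0$. Together with (9), this also bounds $\|Y^l\|+1/F^l$ for $t_l\le t_*$. The ordering of the mesh follows from (7).

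**Temporal error.** Let $\bar Y(t)$ be the rotated solution of Theorem 5(c), and take a ball containing the unit neighbourhood of $\bar Y([0,t_*])$. The vector field of $\bar Y$ is a polynomial whose multilinear parts are bounded in terms of $L$. By Theorem 5(b), the derivatives of $\Psi_\tau^{[p]}$ are uniformly bounded on this ball for small $\tau$.

Hence the local error is at most $C_p\tau^{p+1}$, and the Lipschitz constant of one step is at most $1+C_p\tau$. Summing the propagated local errors gives
$$\|Y^l-\bar Y(t_l)\|\le C_p\tau^p$$
for $\tau$ below a threshold depending on $L,E_0,p,t_*$. The outputs (7) are uniformly Lipschitz where $\|Y\|+1/F$ is bounded. This proves (19) for such $\tau$. For the remaining $\tau\le\tau_0$, the left side of (19) is bounded, and we enlarge $C_p$. ∎

Since $\eta$ is bounded in terms of $L$ and $E_0$, the spatial error on any fixed mesh is at most $(C/n)^{2n}$.

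### 4.2. Mesh refinement, peakons and cuspons

We say that $w_0$ has *finite total curvature* if $\arctan w_0'$ agrees almost everywhere with a function of bounded variation. This covers data with $w_0'\in BV$, and hence all peakon–antipeakon trains. It also allows finitely many cusps near which $w_0'$ is monotone on each side.

**Corollary 8.** *(a) For every periodic $w_0\in H^1$ and every $N$, there is an initial mesh with $N$ cells for which the error in (19) is at most*
$$\Big(\frac{C}{nN}\Big)^{2n}+C_p\tau^p .$$
*(b) If $w_0$ has finite total curvature, there is a mesh with $N$ cells for which it is at most*
$$\Big(\frac{C}{nN^2}\Big)^{2n}+C_p\tau^p,$$
*where $C$ also depends on the variation of $\arctan w_0'$.*

*Proof.* (a) Give every cell the same integral of $\varrho=f^2+g^2$ at $t=0$. By (13), $\eta\le(F+G)/(2N)$.

(b) The angle $\vartheta=\arctan(g/f)$ is a Lipschitz function of $(\xi,u_0,\arctan u_0')$ on the relevant compact set. It therefore has finite variation $\operatorname{Var}\vartheta$.

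Let $N\ge2$ and $N_1=\lfloor N/2\rfloor$, and start from the mesh of (a) with $N_1$ cells. Add the points at which the variation function of $\vartheta$ crosses multiples of $\operatorname{Var}\vartheta/N_1$. There are now at most $N$ cells, and $\vartheta$ oscillates by at most $\operatorname{Var}\vartheta/N_1$ on each open cell.

The integrand in (13) equals $\varrho(\xi)\varrho(\zeta)\sin^2(\vartheta(\xi)-\vartheta(\zeta))$. Hence
$$\eta\le(F+G)\operatorname{Var}\vartheta/N_1^2 .$$
Further subdivision does not increase $\eta$. The case $N=1$ follows from (a). ∎

**Multipeakons.** Suppose $u_0$ is a multipeakon with at most $n-1$ peaks inside each cell. Then $g/f$ is piecewise constant, with at most $n$ pieces per cell. The restrictions of $f$ to these pieces span a space that contains $f,g$ and is invariant under $K_k^{\rm ex}$ and its transpose.

The Krylov spaces therefore stop growing by step $n$, and all initial moments agree. By Lemma 6, the semi-discrete scheme is exact at the mesh points, including through peakon–antipeakon collisions.

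**Recovery of the whole profile.** Suppose the datum has a parametrization $\xi=\phi(x)$, with $\phi(0)=0$ and $\phi(x+1)=\phi(x)+L$, such that
$$\phi'=\omega^2,\qquad (w_0\circ\phi)'=\omega\chi .$$
Here $\omega,\chi\in C^r$ with $r\ge1$, and $\omega$ has only isolated zeros. A cusp of type $|X|^{2/3}$ corresponds to a simple zero of $\omega$.

The isometry $v\mapsto\omega\,(v\circ\phi)$ preserves (3) and turns (4) into the $C^r$ data
$$f=e^{-\phi/2}\omega,\qquad g=e^{\phi/2}\big(\chi-\omega\,(u_0\circ\phi)\big).$$
This regularity persists, because each $x$-derivative solves a linear equation whose coefficients and forcing involve only lower derivatives. Thus $X$ and $w$ are $C^{r+1}$ functions of $x$.

On the mesh $x_k=k/N$, the kernel of $K_k^{\rm ex}$ is $O(N^{-1})$, so $\eta=O(N^{-2})$. Piecewise Lagrange interpolation of degree $r$ in $x$ through the points $(X_k^l,w_k^l)$ then recovers the entire parametrized profile, cusps included, with error
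$$O(N^{-r-1}+N^{-4n}+\tau^p).$$

### 4.3. The scheme of Feng, Maruno and Ohta

Let $c=1/\kappa>0$, let $a$ be the lattice parameter of [13], with $0<ac<1$, and put $\beta=a^2c/(1-a^2c^2)$. Write $v_j-\kappa$ for the nodal values of that scheme. Since $1/(c(1-a^2c^2))=\kappa+\beta$, its algebraic equation reads
$$s_j:=\frac{v_{j+1}-v_j+2\beta}{\delta_j}-\frac{\delta_j}4(v_j+v_{j+1}+2\beta)=\frac{v_j-v_{j-1}-2\beta}{\delta_{j-1}}+\frac{\delta_{j-1}}4(v_{j-1}+v_j+2\beta).\tag{20}$$
For $0<|\delta_j|<2$, its mesh equation $\dot\delta_j=(1-\delta_j^2/4)(v_{j+1}-v_j)$ can be written as
$$\delta_j=2\tanh\frac{q_{j+1}-q_j}2,\qquad \dot q_j=v_j .\tag{21}$$

We place the nodes at $q_j-\kappa t$. In [13] the spacing is taken to be $\delta_j$ itself, which differs by $O(\delta_j^3)$. Assume $q_{j+2N}=q_j+L$ and $q_0(0)=0$.

**Theorem 9.** *(a) Suppose $q_{2k}(0)<q_{2k+2}(0)$ for all $k$; negative $\delta_j$ are allowed. While the solution of (20)–(21) exists, its even nodes are the mesh points of a global solution of (6) with $\mathcal H_k=\mathbb R$ and $S_k=4\beta$. Moreover, $q_{2k}+2\beta t$ and $v_{2k}+2\beta$ are exactly the peak positions and heights of a conservative multipeakon solution of (1) with $\kappa=0$.*

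*(b) If all $\delta_j(0)>0$, the solution of (20)–(21) is global, and all $\delta_j$ remain positive.*

*(c) Let $w_0\in C^4$ and $m_0=w_0-w_0''+\kappa>0$. Take the hodograph mesh $q_j(0)=\phi(ja)$, where*
$$\phi'=2\sqrt{c/m_0(\phi)},\qquad \phi(0)=0,\qquad \phi(2Na)=L .$$
*Then, as $a\to0$, uniformly in $j$ and $0\le t\le t_*$,*
$$|q_j(t)-q(q_j(0),t)|+|v_j(t)-U(q_j(0),t)|=O(a^2).$$

*Proof.* (a) Put
$$b_j=e^{-q_j},\qquad d_j=b_j-b_{j+1},\qquad A_j=\frac{v_j-s_j}{2b_j}.$$
Then $\delta_j=2d_j/(b_j+b_{j+1})$. The two expressions in (20) become
$$\dot d_j=-(b_j^2-b_{j+1}^2)A_j-2\beta b_{j+1}=-(b_j^2-b_{j+1}^2)A_{j+1}+2\beta b_j .$$
Consequently,
$$d_j(A_{j+1}-A_j)=2\beta,\qquad \dot d_j=-d_j(b_jA_j+b_{j+1}A_{j+1}).\tag{22}$$
Differentiating the first relation gives
$$\dot A_{j+1}-\dot A_j=b_j(A_{j+1}^2-A_j^2)-2\beta A_{j+1}=b_{j+1}(A_{j+1}^2-A_j^2)+2\beta A_j .$$
Adding the equations for adjacent cells, we find
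$$\frac{d}{dt}(b_{j-1}-b_{j+1})=(b_{j-1}-b_{j+1})\big(2\beta-(b_{j-1}+b_{j+1})A_j\big),\tag{23}$$
$$\frac{d}{dt}(A_{j+1}-A_{j-1})=(A_{j+1}-A_{j-1})\big(b_j(A_{j+1}+A_{j-1})-2\beta\big).\tag{24}$$

Set
$$f_k=(b_{2k}-b_{2k+2})^{1/2},\qquad g_k=-2A_{2k+1}f_k,\qquad S_k=4\beta .$$
The radicand stays positive by (23), and $y_k=b_{2k}$. The first equation of (6) is (23). The third is trivial in dimension one.

Write $A=A_{2k+1}$. Since $z_{k+1}-z_k=4A^2(y_k-y_{k+1})$, the second equation of (6) is equivalent to the vanishing of
$$\epsilon_k=\dot A+2\beta A-y_kA^2-\tfrac14z_k=\dot A+2\beta A-y_{k+1}A^2-\tfrac14z_{k+1}.$$
By (24), $\epsilon_k=\epsilon_{k-1}$. Since also $\epsilon_{k+N}=e^L\epsilon_k$, it follows that $\epsilon_k=0$. Theorem 2 extends this solution of (6) to all times.

The pair $(e^{-\beta t}f_k,e^{\beta t}g_k)$ solves (6) with $S_k=0$. Its initial state is (14) for the periodic multipeakon determined by
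$$u_0'-u_0=-2A_{2k+1}(0)e^{-X}\quad\text{on }(q_{2k}(0),q_{2k+2}(0)).$$
For this datum $\eta=0$, so Theorem 7 gives exactness. By (10), $K_k^{\rm ex}$ remains zero, so the exact solution remains a multipeakon with these nodes.

(b) For $0<\delta_j<2$, the linear system (20) is strictly diagonally dominant, so (21) is a smooth differential equation. Summation by parts and (22) give
$$I=2\sum b_{2k}(A_{2k+1}-A_{2k-1})=4\beta\sum_{j=0}^{2N-1}\frac1{\delta_j}.$$
Since $I$ is conserved, $4\beta/I\le\delta_j\le2\tanh(L/2)$ for all time.

(c) For the exact data (4), let $\mathsf A=-g/(2f)$. Then $\mathsf A'=\frac12e^\xi m_0$, so $(\mathsf A\circ\phi)'\,(-e^{-\phi})'=2c$. At $t=0$, the midpoint rule gives
$$d_j\big(\mathsf A(q_{j+1})-\mathsf A(q_j)\big)=2\beta\big(1+O(a^2)\big).$$
Compare this with (22) and sum the positive increments from $-\infty$. We obtain $A_j=\mathsf A(q_j)(1+O(a^2))$.

The point $q_{2k+1}$ lies within $O(a^2)$ of the centre of $J_k=(q_{2k},q_{2k+2})$. Thus
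$$\int_{J_k}e^{-\xi}\mathsf A^i\,d\xi=A_{2k+1}^i\int_{J_k}e^{-\xi}\,d\xi+O(a^3),\qquad i=0,1,2 .$$
By (11), $e_0(0)=O(a^2)$. Both $K_k=4\beta$ and $K_k^{\rm ex}(0)$ have norm $O(a^2)$. Hence $\mathcal E_{R_0}(0)=O(a^2)$, and Lemma 6 proves the claim at the even nodes. Shifting $j$ by one treats the odd nodes. ∎

**The difficulty with cuspons.** For $c<p_1<1/a$, the discrete cuspon of [13] has the tau functions
$$1+\Big(\frac{p_1-c}{p_1+c}\Big)^{\pm1}r_j,\qquad r_j=\Big(\frac{1+ap_1}{1-ap_1}\Big)^j\exp\frac{2p_1(t-t_0)}{p_1^2-c^2}.$$
Substitution into the mesh formula of [13] gives
$$\delta_j=\frac{4ac\,(1-r_j)(1-r_{j+1})}{\mathcal D_j},\qquad \mathcal D_j>0 .$$
Whenever the cusp passes a node, $r_j=1$, and $\delta_{j-1}$ and $\delta_j$ vanish together. The exact solution of the scheme therefore meets the singular set of (20) at time intervals of about $a(p_1^2-c^2)$. The smoothness assumption behind Runge–Kutta error estimates fails at each of these times.

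System (6) has no singular set. In Theorem 9(a), a collision of two even nodes is just a zero of $f_k$. The temporal argument in Theorem 7 also applies to any explicit Runge–Kutta method of order $p$ for (6), since its step is a polynomial with uniformly bounded multilinear parts. In particular, the classical method satisfies (19) with $p=4$, cuspons included, for $\tau$ below a threshold that depends only on $L,E_0,t_*$.

## 5. Concluding remarks

We have obtained integrable self-adaptive moving mesh schemes of arbitrary order in space and time, with error estimates for every periodic $H^1$ datum. No further smoothness is needed because the exact and numerical solutions share the moment equations (8), and finite energy alone makes the higher moments of a small cell small.

For general $H^1$ data, the high order holds at the mesh points. Our reconstruction between them uses the parametric smoothness described in Section 4.2. We have assumed that the integrals in (14) and the implicit step (15) are evaluated exactly; Lemma 6 controls perturbations of the initial moments. No computations are reported here. A practical comparison with [13, 14] and an extension to the whole line with $\kappa\ne0$ remain to be carried out.
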